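# Slow Drift and Explosive Moments in Locally Stable Vector Autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector autoregressions with random walk coefficients are commonly required to have stable roots at every date, in order to rule out explosive behaviour. We show that this restriction fails to keep forecast moments bounded in every model except the scalar first-order one. When unstable steps are redrawn and the drift has small scale $\sigma$, all moments of order above a constant times $\sigma^{1/5}$ grow exponentially with the horizon, so slower drift produces heavier tails. When whole paths are conditioned to be stable, every fixed order above two explodes for small $\sigma$. Both thresholds are sharp in the scalar second-order model.

**JEL Classifications:** C11, C32, C53, C62

**Keywords:** Time-varying parameters, Stability, Tail index, Random matrix products, Forecasting.

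## 1 Introduction

Relationships among economic variables shift with policy rules, institutions and expectations. Since Cogley and Sargent (2001, 2005) and Primiceri (2005), a standard description of such shifts has been a vector autoregression (VAR) whose coefficients follow a random walk with small steps. A random walk eventually produces explosive roots, so many applications confine the coefficients to the stable region at every date (Cogley and Sargent, 2005; Koop and Potter, 2011; for a recent variant, Fagerberg et al., 2026). Researchers then freeze the coefficients at each date and report the moments of the resulting stationary model (Cogley et al., 2010).

This paper asks whether the restriction does its job. If every frozen model is stable and the drift is slow enough, do the forecast moments of the actual process stay bounded as the horizon grows? To our knowledge, this question has remained open.

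Three lines of work come close. Results on slowly varying systems give stability when the roots stay a fixed distance from the unit circle (Desoer, 1970; Moulines et al., 2005), but the restriction above has no such margin. The theory of random coefficient models gives general criteria for stationarity and moments (Kesten, 1973; Brandt, 1986; Tjøstheim, 1986; Bougerol and Picard, 1992). These become explicit for finitely many regimes (Francq and Zakoïan, 2001; de Saporta and Yao, 2005; Tai, 2026), but they do not decide the present case. Finally, random switching among finitely many stable matrices can be unstable (Benaïm et al., 2014; Lawley et al., 2014), although stability returns when the switching is slow. All of this suggests that slow drift is safe.

Our contribution is to show that it is not. The restriction has two usual implementations, which differ sharply. For any number of variables and lags, apart from the scalar AR(1), we prove that:

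i) if unstable steps are redrawn, every moment of order at least $C\sigma^{1/5}$ explodes, where $\sigma$ is the small scale of the drift;

ii) if whole paths are conditioned on stability, every fixed moment of order above two explodes when $\sigma$ is small.

For the scalar AR(2), we also prove that neither the exponent $1/5$ nor the order two can be improved.

These findings matter for three reasons. First, they hold from every initial coefficient, however far from the unit circle. Second, shrinking the drift does not remove the problem, and under redrawing it lowers the number of bounded moments. Third, they carry over to posterior predictive distributions under the usual priors for the drift covariance.

The proofs build on known ideas. An oscillator gains energy when its frequency passes slowly through zero (see Dodonov and Dodonov, 2023), and we obtain such a gain for a Brownian frequency from Furstenberg's (1963) theorem. The factor $q(q+2)$ below is familiar from moment Lyapunov exponents under weak noise (Khasminskii and Moshchuk, 1998). The constant with which we compare it is that of Hardy's inequality.

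Section 2 sets out the model and the results. Section 3 applies them to forecasting, and Section 4 concludes. All proofs are in Appendix A.

## 2 Measuring the Tails of a Drifting Autoregression

Consider the $N$-variate process

$$y_t=\Phi_{1,t}y_{t-1}+\dots+\Phi_{p,t}y_{t-p}+\varepsilon_t,\tag{1}$$

where the $\varepsilon_t$ are i.i.d. $N(0,\Sigma)$, with $\Sigma$ positive definite, and independent of the coefficients. Collect the coefficients in $\theta_t\in\mathbb R^{N^2p}$ and put $x_t=(y_t^\top,\dots,y_{t-p+1}^\top)^\top$. Then $x_t=A(\theta_t)x_{t-1}+e_t$, where $A(\theta)$ is the companion matrix and $e_t$ is $\varepsilon_t$ padded with zeros. With $\rho(\theta)$ the spectral radius of $A(\theta)$, the stable region is $\mathcal S=\{\theta:\rho(\theta)<1\}$.

Fix $x_0$ and $\theta_0\in\mathcal S$. Without a restriction, the coefficients follow

$$\theta_t=\theta_{t-1}+\sigma\,\Omega^{1/2}\xi_t,\qquad \xi_t\ \text{i.i.d. }N(0,I),\tag{2}$$

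with $\Omega$ positive definite. Write $\mathbb P_0$ and $\mathbb E_0$ for this law, and $\zeta$ for the first date at which $\theta_t\notin\mathcal S$.

The *redrawing rule* draws each step of (2) again until $\theta_t\in\mathcal S$. This defines a Markov chain on $\mathcal S$, with expectation $\mathbb E^{\rm R}$. The *conditioning rule* discards every path that leaves $\mathcal S$ by the horizon $T$. Koop and Potter (2011) discuss the difference between stepwise and joint truncation. The forecast moments of order $q$ are

$$m_q^{\rm R}(T)=\mathbb E^{\rm R}|x_T|^q,\qquad m_q^{\rm C}(T)=\mathbb E_0\big[|x_T|^q\mid\zeta>T\big].$$

We say that a moment $m(T)$ *explodes* if $\liminf_{T\to\infty}T^{-1}\log m(T)>0$. The *critical orders* $\kappa^{\rm R}(\sigma)$ and $\kappa^{\rm C}(\sigma)$ are the suprema of the $q\ge0$ for which the corresponding moment is bounded in $T$. At $\sigma=0$, both are infinite.

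### 2.1 A Route to Explosive Moments

The following calculation is only a guide to the proofs. For a scalar AR(2) with coefficients $\phi_1,\phi_2$, put $k=1-\phi_1-\phi_2$ and $f=1+\phi_2$. Then

$$y_t-y_{t-1}=(1-f_t)(y_{t-1}-y_{t-2})-k_ty_{t-1}+\varepsilon_t .$$

Near the double unit root, this is an oscillator with frequency $\sqrt k$ and friction $f$, and it is stable when both $k$ and $f$ are positive. During one cycle, $k$ moves by about $\sigma k^{-1/4}$. Freezing the coefficients is therefore accurate only when $k\gg\sigma^{4/5}$. Each visit to the layer $k\lesssim\sigma^{4/5}$ raises the log amplitude on average.

Under redrawing, the coefficients stay within distance $r$ of the double root for $r^2/\sigma^2$ periods with probability bounded below. In that time they visit the layer about $r/\sigma^{4/5}$ times, while friction costs about $r^3/\sigma^2$. The gain wins up to $r\approx\sigma^{3/5}$. A constant cost in probability thus buys a factor $\exp(c\sigma^{-1/5})$ in amplitude, and this can be repeated.

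Under conditioning, paths that hit the boundary are lost. Noise in $k$ still raises the $q$th moment, at rate $q(q+2)\sigma^2/(64k^2)$. Keeping $k$ near zero without crossing it costs $\sigma^2/(8k^2)$. The two rates are equal at $q=2$.

### 2.2 Obtaining Explosive Moments in Any Dimension

Every model with $Np\ge2$ has a double unit root on the boundary of its stable region. The next two propositions show that this is enough.

**Proposition 1 (Explosion under Redrawing).** *Let $Np\ge2$. There are $C,\sigma_0>0$ such that $m_q^{\rm R}$ explodes whenever $0<\sigma<\sigma_0$ and $q\ge C\sigma^{1/5}$.*

*Proof.* See Appendix A.3.

**Proposition 2 (Explosion under Conditioning).** *Let $Np\ge2$ and $q>2$. There is $\sigma_0>0$ such that $\mathbb E_0[|x_T|^q;\,\zeta>T]$, and hence $m_q^{\rm C}$, explodes whenever $0<\sigma<\sigma_0$.*

*Proof.* See Appendix A.4.

The constants do not depend on $\theta_0$, $x_0$ or $\Sigma$, and they are uniform over compact sets of positive definite $\Omega$. In particular, slow drift with redrawing makes both $\mathbb E|x_T|^2$ and $\mathbb E|x_T|$ explode.

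**Remark 1 (The Only Exception).** If $N=p=1$, all moments are bounded under both rules, for every $\sigma$. Appendix A.7 gives the argument.

### 2.3 Determining the Critical Order

The smallest model to which these results apply shows that their thresholds cannot be improved in general.

**Proposition 3 (Sharp Critical Orders).** *Let $N=1$ and $p=2$.*

*i) There are $c,C>0$ such that $c\sigma^{1/5}\le\kappa^{\rm R}(\sigma)\le C\sigma^{1/5}$ for all small $\sigma>0$.*

*ii) $\kappa^{\rm C}(\sigma)\to2$ as $\sigma\downarrow0$.*

*Proof.* See Appendices A.5 and A.6.

Both critical orders are therefore discontinuous at $\sigma=0$. Their limits are zero and two, whereas the frozen model has all moments.

## 3 Forecasting with Locally Stable Models

In applications the drift covariance $\sigma^2\Omega$ is unknown. An inverse Wishart prior charges every open set of positive definite matrices, and so does any posterior obtained from it with a positive likelihood. The predictive distribution then mixes over arbitrarily slow drifts.

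**Proposition 4 (Posterior Predictive Moments).** *Let $Np\ge2$, and let $(\theta_0,x_0,\Sigma,\sigma^2\Omega)$ be random. Suppose that the law of $\sigma^2\Omega$ charges every nonempty open set of positive definite matrices. Then $m^{\rm R}_q$ explodes for every $q>0$, and $m^{\rm C}_q$ explodes for every $q>2$.*

*Proof.* See Appendix A.7.

Thus a model that redraws unstable steps has no bounded predictive moment of any positive order. The finite variances obtained by freezing each draw do not approximate its long-horizon predictive variance. Typical paths need not reveal the problem.

**Remark 2 (Stationarity without a Mean).** For $N=1$, $p\ge2$ and small $\sigma$, the redrawing model has a strictly stationary solution. Its moments of order $q\ge C\sigma^{1/5}$ are infinite. Appendix A.7 gives the argument.

## 4 Conclusion

Stable roots at every date do not give bounded forecast moments, and slow drift is no remedy. Redrawing unstable steps drives the critical order to zero as the drift slows. Conditioning whole paths leaves it at most two in the limit.

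Some questions remain. We prove matching lower bounds only for the scalar AR(2), so larger models may have smaller critical orders. We do not decide the case $q=2$ under conditioning. The explosion is caused by rare coefficient paths, and our bounds do not say at which horizon it becomes numerically important.

## Appendix A Proofs

Throughout, $\sigma\to0$ and $\lambda=\log(1/\sigma)$. Positive constants $c,C$ may change from line to line, and depend on $\sigma$ only when it appears as a subscript. A linear change of coordinates in $\theta$ makes $\Omega=I$. This change, and every constant below, is uniform over compact sets of $\Omega$. Write

$$h_t=\theta_t-\theta_{t-1},\qquad M_{t,s}=A(\theta_t)\cdots A(\theta_{s+1}).$$

Call a vector *short* if its length is at most $\sigma\lambda$. An $N(0,\sigma^2I)$ vector, even when conditioned on an event of probability at least $c$, fails to be short with probability smaller than every power of $\sigma$.

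### A.1 The Model near a Double Unit Root

If $p\ge2$, let $\theta^*$ be the model with first equation $y_{1,t}=2y_{1,t-1}-y_{1,t-2}+\varepsilon_{1,t}$ and all other coefficients zero. If $p=1$, let $\Phi_1$ have upper left block $\left(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\right)$ and zeros elsewhere. Then $A(\theta^*)$ has one Jordan block of size two at the eigenvalue 1, and its other eigenvalues are zero.

For $\theta$ near $\theta^*$, let $\mu_1,\mu_2$ be the two eigenvalues near 1, and put $k=(1-\mu_1)(1-\mu_2)$ and $f=1-\mu_1\mu_2$. The spectral projection onto this pair is smooth in $\theta$, and the restriction of $A(\theta)$ to its range has a cyclic vector. Hence $k$ and $f$ are smooth, and there is a smooth invertible $G(\theta)$ with

$$G^{-1}AG=\begin{pmatrix}D(k,f)&0\\0&D'\end{pmatrix},\qquad D(k,f)=\begin{pmatrix}1-k&1-f\\-k&1-f\end{pmatrix},\qquad\|D'\|\le\tfrac14 .$$

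The last bound uses a fixed change of basis for the nilpotent matrix $D'(\theta^*)$. Near $\theta^*$, we have $\mathcal S=\{k>0,f>0\}$.

Replacing the entries $(2,-1)$ by $(\phi_1,\phi_2)$ gives $k=1-\phi_1-\phi_2$ and $f=1+\phi_2$, so $\nabla k$ and $\nabla f$ are linearly independent. Rescale $\theta$ and $\sigma$ by the same constant so that $\nu=\nabla k(\theta^*)$ is a unit vector. Choose $\nu'\perp\nu$ with $\langle\nabla f(\theta^*),\nu'\rangle=1$. Given $\Lambda\ge1$ and small $r$, put

$$\theta^r=\theta^*+C\Lambda r\nu',\qquad\mathcal W=\{\theta:|\theta-\theta^r|<\Lambda r\}.$$

For a suitable $C$ and fixed $\Lambda$, the following hold on the concentric ball of twice this radius:

$$r\le f=O(r),\qquad\nabla k=\nu+O(r),\qquad k(\theta)=\langle\nu,\theta-\theta^r\rangle+O(r^2).\tag{A.1}$$

Write $(u,w)=G(\theta)^{-1}x$ with $u=(u_1,u_2)$, and define the cone $\mathcal C(\theta)=\{x\neq0:|w|\le|u|\}$. The least singular value of $D(0,0)$ exceeds $0.6$. So there is a fixed ball $\mathcal U$ around $\theta^*$ such that, for $\theta,\theta'\in\mathcal U$, the matrix $A(\theta')$ maps $\mathcal C(\theta)$ into $\mathcal C(\theta')$ and reduces $|u|$ by at most a factor of two.

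Take $x\in\mathcal C(\theta_0)$ and let $u_t$ be the $u$-part of $G(\theta_t)^{-1}M_{t,0}x$. While the coefficients remain in $\mathcal U$,

$$u_t=D(k_t,0)\big\{u_{t-1}-f_t\,(0,u_{2,t-1})^\top+O(|h_t|\,|u_{t-1}|)\big\}.\tag{A.2}$$

The matrix $D(k,0)$ preserves the quadratic form

$$Q_k(u)=u_2^2+ku_1(u_1-u_2)=(1+O(\sqrt k))(u_2^2+ku_1^2),$$

which is affine in $k$. Put

$$z_t=\frac{k_tu_{1,t}(u_{1,t}-u_{2,t})}{Q_{k_t}(u_t)},\qquad\delta_t=\frac{k_t-k_{t-1}}{k_{t-1}},$$

so that $|z_t|\le2$. For a short step in $\mathcal W$ with $k_{t-1},k_t\ge\sigma^{4/5}$, equation (A.2) gives

$$\log\frac{Q_{k_t}(u_t)}{Q_{k_{t-1}}(u_{t-1})}=\log(1+z_{t-1}\delta_t)+O\big(f_t+|h_t|/\sqrt{k_t}\big).\tag{A.3}$$

Finally, put $J_t=(Q_{k_t}(u_t)/\sqrt{k_t})^{q/2}$.

**Lemma A.1 (Iteration).** *Fix $\sigma$. Let $B\subset\mathcal S\cap\mathcal U$ be nonempty and open, with $\inf_Bk>0$. Suppose that for some $n$, and for all $\theta_0\in B$ and $x\in\mathcal C(\theta_0)$,*

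$$\mathbb E\big[J_n/J_0;\ \theta_1,\dots,\theta_n\in\mathcal S\cap\mathcal U,\ \theta_n\in B\big]\ge2,\tag{A.4}$$

*where $\mathbb E$ is $\mathbb E^{\rm R}$ or $\mathbb E_0$. Then $\mathbb E[|x_T|^q;\zeta>T]$ explodes from every initial condition.*

*Proof.* From any point of $B$, the next step lands in $B$ with probability at least $c_\sigma$. On the cones over $B$, the quantity $J$ is comparable to $|x|^q$. Iterating (A.4), and adding fewer than $n$ steps inside $B$, gives

$$\mathbb E[\|M_{T,p}\|^q;\ \theta_{p+1},\dots,\theta_T\in\mathcal S\mid\theta_p]\ge c_\sigma2^{T/n}\quad\text{when }\theta_p\in B.$$

From any initial condition, $\theta_1,\dots,\theta_p\in B$ with positive probability. On that event, $x_p$ has conditional covariance at least $cI$, since $(\varepsilon_1,\dots,\varepsilon_p)\mapsto x_p$ is affine and unit triangular. Given the coefficient path, $x_T$ is therefore Gaussian with covariance at least $cM_{T,p}M_{T,p}^\top$. Its conditional $q$th moment is at least $c\|M_{T,p}\|^q$. ∎

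### A.2 An Oscillator with Reflected Brownian Frequency

Let $W$ be a standard Brownian motion, and let $K_s=K_0+W_s+L_s$ be its reflection at zero, with regulator $L$. Consider

$$\dot U_1=U_2,\qquad\dot U_2=-KU_1,\qquad F=\log\big(U_2^2+(K\vee1)U_1^2\big)-16\log(K\vee1).\tag{A.5}$$

We use Furstenberg's theorem in the following form (Furstenberg, 1963; Bougerol and Lacroix, 1985, Chapters II and III). Let $\Xi_1,\Xi_2,\dots$ be i.i.d. in $SL_2(\mathbb R)$ with $\mathbb E\log\|\Xi_1\|<\infty$. Suppose the closed group generated by the support of their law is $SL_2(\mathbb R)$. Then $m^{-1}\mathbb E\log|\Xi_m\cdots\Xi_1u|$ converges to a positive constant, uniformly over unit vectors $u$.

**Lemma A.2 (Gain per Unit of Reflection).** *There are $S,\gamma>0$ and $a\in(0,1/32]$ such that*

$$\sup_{K_0\in[0,2],\ U_0\ne0}\mathbb E\exp\{-a(F_S-F_0-\gamma L_S)\}<1 .$$

*Proof.* A *cycle* starts at $K=0$, ascends to 2, and descends to 0. The fundamental matrices of (A.5) over successive cycles are i.i.d. in $SL_2(\mathbb R)$.

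During an ascent, the log norm of the fundamental matrix is at most twice the duration, which has finite mean. During a descent to 0 from any level in $[0,2]$, Itô's formula shows that $U_2^2+KU_1^2$ is a nonnegative local martingale. For a unit initial vector, its supremum therefore exceeds $t$ with probability at most $2/t$. The supremum of $K$ obeys the same bound, and the duration of the descent has tail $O(t^{-1/2})$. Also, $|U_1|$ increases by at most the duration times $\sup|U_2|$. Hence the suprema, over a cycle or a descent, of the log norm and of $\log(K\vee1)$ are integrable, uniformly in the starting level.

Fix $b\in(0,2)$ and $t>0$. With positive probability, a cycle moves very quickly to $b$, stays close to $b$ for time $t$, and then finishes very quickly while remaining below 3. So the support of the cycle matrix contains $\exp\{t\left(\begin{smallmatrix}0&1\\-b&0\end{smallmatrix}\right)\}$. Two values of $b$ generate $SL_2(\mathbb R)$.

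At $K=0$ we have $F=2\log|U|$. By Furstenberg's theorem, there is $m$ such that a *round* of $m$ cycles raises $F$ by at least 2 in conditional mean.

Let $O_j$ be the largest absolute change of $F$ from the start of round $j$ to a time within it, maximised over initial vectors. These variables are i.i.d. and integrable, because the fundamental matrices have determinant one. Define $O_0$ in the same way for the initial descent to zero. Let $n(S)$ be the number of rounds needed to pass time $S$. It is a stopping time with finite mean, and $\mathbb En(S)\to\infty$ uniformly in $K_0$.

Choose $M$ with $\mathbb E[O_1;O_1>M]\le1/2$. Since $\max_{1\le j\le n(S)}O_j\le M+\sum_{j=1}^{n(S)}O_j1_{\{O_j>M\}}$, optional summation gives

$$\mathbb E(F_S-F_0)\ge2\,\mathbb En(S)-2\,\mathbb E\max_{1\le j\le n(S)}O_j-\mathbb EO_0\ge\mathbb En(S)-C .$$

Fix $S$ so that this is at least 2, and fix $\gamma$ so that $\gamma\mathbb EL_S\le1$. The variable $|F_S-F_0|+L_S$ is at most $C(1+\sup_{s\le S}|W_s|)$, which has all exponential moments. The expectation in the lemma is thus at most $1-a+Ca^2$. Take $a$ small. ∎

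### A.3 Proof of Proposition 1

Let $\eta>0$ be a small constant, chosen last. Put

$$k_*=\sigma^{4/5},\qquad\tau=\sigma^{-2/5},\qquad r=\eta\sigma^{3/5},\qquad n=\lfloor r^2/\sigma^2\rfloor.$$

Take $\Lambda=4$ in the definition of $\mathcal W$, and start in $B=\{|\theta-\theta^r-r\nu|<r/2\}$.

*Step 1: comparison with reflected Brownian motion.* From $\theta\in\mathcal S\cap\mathcal W$, the next step is Gaussian conditioned on $\theta+h\in\mathcal S$. Compare it with a Gaussian step conditioned on the half-space $k(\theta)+\langle\nu,h\rangle>0$. By (A.1), among short vectors the two conditions differ only in a slab of width $O(r\sigma\lambda)$. The two laws are therefore within $O(r\lambda)$ in total variation.

To generate the half-space step, draw $\sigma\xi_t$ and, if it violates the condition, redraw only its component along $\nu$. The result is $\sigma\xi_t+\beta_t\nu$ with $\beta_t\ge0$. Couple the two laws so that $h_t=\sigma\xi_t+\beta_t\nu$, except at *misses*, which have conditional probability $O(r\lambda)$. Put $\mathcal L_t=\sum_{s\le t}\beta_s$.

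Kill the process when it leaves $\mathcal W$, or when one of $h_t$, $\sigma\xi_t$, $\beta_t\nu$ is not short. The second cause occurs by time $n$ with probability $o(1)$.

Consider a stretch of $j$ steps before killing that contains $m$ misses. Up to an error $O(\sigma\lambda(1+m+jr))$, the increment of $k$ equals that of the free walk $\sigma\sum\langle\nu,\xi_t\rangle$ plus that of $\mathcal L$. Moreover $k>0$, and $\mathcal L$ increases only when $k=O(\sigma\lambda)$.

Skorokhod's argument now identifies $\mathcal L$, within an error of the same order, with the regulator that reflects the free walk at zero. Positivity of $k$ gives the lower bound, and evaluation at the last increase of $\mathcal L$ gives the upper bound. The tangential part of $\theta$ follows the free walk within the same error. For $r'\in\{k_*,r\}$ and $j=O(r'^2/\sigma^2)$, the expected error is

$$O(\sigma\lambda+r'^2r\lambda^2/\sigma)=o(r').$$

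Apply this with $r'=r$. Require the rescaled free walk to stay in a thin tube around the following path. Its normal coordinate falls to $-2$, rises to $-1$ by time $1/2$, and then stays there, while its tangential part moves straight to zero. The reflected path then stays within distance 3 of the origin. Hence, with probability at least some $c_1>0$, uniformly over starting points in $B$,

$$\text{there is no killing by time }n,\quad\mathcal L_n\ge r,\quad k_t\ge r/4\text{ for }3n/4\le t\le n,\quad\theta_n\in B.\tag{A.6}$$

*Step 2: a supermartingale.* Take $S,\gamma,a$ from Lemma A.2. With $\tilde k=k\vee k_*$, define

$$\mathcal F_t=\log Q_{\tilde k_t}(u_t)-16\log\tilde k_t,\qquad Y_t=\mathcal F_t-\gamma\mathcal L_t/k_*+C_1\sum_{s\le t}(f_s+\tau|h_s|),$$

where $C_1$ is the constant in (A.3). Put $t_0=0$. Let $t_{j+1}=t_j+1$ if $k_{t_j}>2k_*$, and $t_{j+1}=t_j+\lfloor S\tau\rfloor$ otherwise. We claim that $\exp(-aY_{t_j})$, set to zero after killing, is a supermartingale for small $\sigma$.

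Suppose first that $k=k_{t_j}>2k_*$. If the process survives the step, $\mathcal L$ does not move. By (A.3), $Y$ then increases by at least $g=\log(1+z\delta)-16\log(1+\delta)$. Now

$$e^{-g/32}=1+\Big(\frac12-\frac z{32}\Big)\delta+\Big(\frac{33z^2}{2048}-\frac z{64}-\frac18\Big)\delta^2+O(|\delta|^3),$$

and the coefficient of $\delta^2$ is below $-1/40$ for $|z|\le2$. Every short step is admissible here. So, on short steps,

$$\mathbb E\delta=O(\sigma^2/k),\qquad\mathbb E\delta^2\sim\sigma^2/k^2,\qquad\mathbb E|\delta|^3=o(\sigma^2/k^2).$$

Since $k\to0$, it follows that $\mathbb E[e^{-g/32};\text{short}]\le1$. Jensen's inequality gives the same bound with $a$ in place of $1/32$.

Suppose next that $k_{t_j}\le2k_*$. Put $K=k/k_*$ and $U=(u_1,\tau u_2)$, and measure time in units of $\tau$. Because $\sigma/k_*=\tau^{-1/2}$, the free walk divided by $k_*$ is a standard Brownian motion $W$ sampled on a grid.

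Step 1 with $r'=k_*$ shows that, until killing, $(K,\mathcal L/k_*)$ follows the reflection of $W$ and its regulator up to $o_P(1)$. Equation (A.2) is an Euler scheme for (A.5) with step $1/\tau$. Its additional relative errors sum to $O(\tau r+\tau^2\sigma\lambda)=o(1)$. On survival, the increment of $Y$ is therefore at least $F_S-F_0-\gamma L_S-o_P(1)$, uniformly in the current state.

The negative part of this increment is at most $C(1+\sup_{s\le S}|W_s|+m)$. The number $m$ of misses is dominated by a binomial variable with mean $o(1)$. This gives uniform integrability of the exponentials, and Lemma A.2 completes the proof of the claim.

*Step 3: growth.* By the maximal inequality, outside an event of probability $o(1)$,

$$Y_{t_j}-Y_0\ge-\gamma r/(4k_*)\quad\text{for all }t_j\text{ before killing.}$$

The steps have conditional second moments $O(\sigma^2)$. Chebyshev's inequality therefore bounds the sum of the $|h_t|$, up to time $n$ or killing, by $C\sigma n$ with probability $1-o(1)$.

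On (A.6), the time $n$ is one of the $t_j$, since $S\tau=o(n)$ and $k_*=o(r)$. Hence, on a part of (A.6) of probability at least $c_1/2$,

$$\mathcal F_n-\mathcal F_0\ge\frac{3\gamma r}{4k_*}-C(rn+\tau\sigma n)\ge\frac r{k_*}\Big(\frac{3\gamma}4-C\eta^2-C\eta\Big).$$

Here $C$ does not depend on $\eta$. Fix $\eta$ so that the bracket is at least $\gamma/2$.

On $B$ we have $k\asymp r$, so $(2/q)\log(J_n/J_0)=\mathcal F_n-\mathcal F_0+O(1)$. The left side of (A.4) is thus at least

$$\tfrac12c_1\exp\big(q\gamma\eta\,\sigma^{-1/5}/6\big).$$

This exceeds 2 when $q\ge C\sigma^{1/5}$, and Lemma A.1 applies. ∎

### A.4 Proof of Proposition 2

Put $r=\sigma^{3/4}$ and $n=\lfloor Sr^2/\sigma^2\rfloor$. The constants $\bar K>3$, $S>1$ and $\Lambda_1$ are fixed below, and $\Lambda=2\bar K+2\Lambda_1$.

Split $(\theta_t-\theta^r)/r$ into a normal component and a tangential component. The normal component equals $K_t=k_t/r$ up to $O(r)$. Let $B$ be the set where it lies in $(2,3)$ and the tangential component has length below $\Lambda_1$. Stop when the normal component leaves $(1/2,2\bar K)$, the tangential length reaches $2\Lambda_1$, or a step is not short. Until then, the path lies in $\mathcal S\cap\mathcal W$.

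The errors in (A.3) sum to $O(n(r+\sigma\lambda/\sqrt r))=o(1)$. With $\Delta_t=(\sigma/r)\langle\nu,\xi_t\rangle$, a Taylor expansion gives, on paths that are not stopped,

$$\frac2q\log\frac{J_n}{J_0}=\mathcal M_n+\sum_{t\le n}\Big(\frac14-\frac{z_{t-1}^2}2\Big)\frac{\Delta_t^2}{K_{t-1}^2}+o(1),\qquad\mathcal M_n=\sum_{t\le n}\Big(z_{t-1}-\frac12\Big)\frac{\Delta_t}{K_{t-1}}.$$

Stop the martingale $\mathcal M$ with the path, and change measure by the density $\exp\{\frac q2\mathcal M_n-\frac{q^2}8\langle\mathcal M\rangle_n\}$. This density has mean one because the increments are conditionally Gaussian. In the rescaled time $s=t\sigma^2/r^2$, the new measure adds the bounded drift $\frac q2(z-\frac12)/K$ to the normal component. In particular, the rescaled paths are tight, with continuous limits.

Fix a large $M$ and consider any $\lfloor M/\sqrt r\rfloor$ consecutive steps before stopping. Their number is $o(n)$, so $K$ changes by $o_P(1)$, uniformly over such stretches. By (A.2), the vector $(\sqrt r\,u_1,u_2)$ then follows an oscillator with constant frequency $\sqrt K$ for time $M$, up to relative error $o_P(1)$.

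Thus $z$ is, up to $o_P(1)$, the squared cosine of a uniformly advancing phase. The averages of $z$ and $z^2$ over the stretch are $1/2$ and $3/8$, up to $O(1/M)+o_P(1)$. Letting $M\to\infty$ after $\sigma\to0$ has three consequences:

- The accumulated drift vanishes, so the rescaled coefficient path converges to Brownian motion under the new measure.
- On paths that are not stopped, $\langle\mathcal M\rangle_n=\int_0^Sds/(8K^2)+o_P(1)$.
- On those paths, the sum involving $\Delta_t^2$ equals $\int_0^Sds/(16K^2)+o_P(1)$. Here the law of large numbers replaces $\Delta_t^2$ by $\sigma^2/r^2$.

The constraints on the limiting path define an open set. By the portmanteau theorem, applied along convergent sequences of starting points, the left side of (A.4) is asymptotically at least the infimum over starting points of

$$\mathbb E\Big[\exp\Big(\alpha\int_0^S\frac{ds}{K_s^2}\Big);\ K\text{ stays in }(\tfrac12,2\bar K),\ K_S\in(2,3)\Big]\cdot P_{\rm tan},\qquad\alpha=\frac{q(q+2)}{64}.\tag{A.7}$$

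In (A.7), $K$ is a Brownian motion started in $[2,3]$. The factor $P_{\rm tan}$ is the probability that an independent tangential Brownian motion stays within radius $2\Lambda_1$ and ends within radius $\Lambda_1$.

Since $q>2$, we have $\alpha>1/8$. Put $\omega=\pi/\log\bar K$ and $g(K)=\sqrt K\sin(\omega\log K)$. This function is positive on $(1,\bar K)$ and vanishes at both ends. For large $\bar K$,

$$\tfrac12g''+\alpha K^{-2}g=\big(\alpha-\tfrac18-\tfrac12\omega^2\big)K^{-2}g\ge cg .$$

By Itô's formula, the weighted probability of staying in $(1,\bar K)$ until time $S-1$ is at least $ce^{cS}$. From anywhere in that interval, the last unit of time takes $K$ into $(2,3)$, without leaving $(1/2,2\bar K)$, with probability at least $c$.

Choose $S$ so that the first factor in (A.7) is at least 9. Then choose $\Lambda_1$ so large that $P_{\rm tan}\ge1/3$ from every point of the closed ball of radius $\Lambda_1$. Condition (A.4) holds for small $\sigma$, and Lemma A.1 applies. ∎

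### A.5 Proof of Proposition 3(i)

Proposition 1 gives the upper bound. For the lower bound, note that $\mathcal S$ is now a triangle. Keep $k_*=\sigma^{4/5}$.

*Step 1: a norm adapted to the frozen model.* Put $\Delta=\phi_1^2/4+\phi_2$. Let $\chi=k_*\chi_1(\Delta/k_*)$, where $\chi_1$ is smooth and positive, $\chi_1(s)\ge|s|$ everywhere, and $\chi_1(s)=|s|$ for $|s|\ge1$. For $x\in\mathbb R^2$, define

$$\|x\|_\theta^2=(x_1-\phi_1x_2/2)^2+\chi x_2^2 .$$

In orthonormal coordinates for this norm,

$$A(\theta)=\frac{\phi_1}2I+\begin{pmatrix}0&\sqrt\chi\\\Delta/\sqrt\chi&0\end{pmatrix}.$$

This matrix is normal when $|\Delta|\ge k_*$. Otherwise its norm is at most $\rho+C\sqrt{k_*}$. Since $\sqrt{k_*}=\sigma^2/k_*^2$, in both cases $\|A(\theta)\|_\theta\le\rho+C\sigma^2/\chi^2$.

For short $h$, a Taylor expansion gives

$$\|x\|^2_{\theta+h}/\|x\|_\theta^2=1+\langle b,h\rangle+O(|h|^2/\chi^2),\qquad|b|\le C/\chi .$$

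Other steps are negligible, as all these norms are equivalent within powers of $\sigma$.

Let $\bar h(\theta)$ be the mean step, and let $v_{t+1}=A(\theta_t)v_t$. For $q\le1$, concavity of $s\mapsto s^{q/2}$ gives

$$\mathbb E^{\rm R}_t\|v_{t+1}\|^q_{\theta_{t+1}}\le\|v_t\|_{\theta_t}^q\,e^{q\Gamma(\theta_t)},\qquad\Gamma=\psi-(1-\rho),\qquad\psi=C\Big(\frac{|\bar h|}{k_*}+\frac{\sigma^2}{\chi^2}\Big).\tag{A.8}$$

*Step 2: occupation times.* Put $r=\Lambda\sigma^{3/5}$ and $n=\lceil r^2/\sigma^2\rceil$. In this step, constants do not depend on $\Lambda$ or on the starting point.

The function $Z(\theta)=\mathbb P(\theta+\sigma\xi\in\mathcal S)$ is log-concave (Prékopa, 1973) and lies in $[c,1]$ on $\mathcal S$. Also $\bar h=\sigma^2\nabla\log Z$. Hence

$$\langle\bar h(\theta),\theta'-\theta\rangle\ge-C\sigma^2\quad\text{for all }\theta,\theta'\in\mathcal S.$$

Choose $\theta^\circ$ within $Cr$ of $\theta_0$ such that the closed ball of radius $r$ around it lies in $\mathcal S$. Taking $\theta'=\theta^\circ-r\bar h/|\bar h|$ shows that $|\theta_t-\theta^\circ|^2$ has conditional drift at most $C\sigma^2-2r|\bar h(\theta_t)|$. Therefore

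$$\mathbb E|\theta_n-\theta_0|+\mathbb E\sum_{t<n}|\bar h(\theta_t)|\le Cr.\tag{A.9}$$

Let $\ell$ be either $\Delta$ or the distance to the line through one edge. Its gradient is bounded away from zero. The step has density at most $C/\sigma^2$ and second moment $O(\sigma^2)$. So, with conditional probability at least $1/2$, the change in $\ell$ lies between $c\sigma$ and $C\sigma$ in absolute value. For any convex $C^2$ function $g$, Taylor's formula and (A.9) now give

$$\sigma^2\,\mathbb E\sum_{t<n}\ \inf_{|s-\ell(\theta_t)|\le C\sigma}g''(s)\le Cr\sup|g'| .$$

First take $\ell=\Delta$ and $g''=\chi^{-2}$, with $\sup|g'|\le C/k_*$. Together with (A.9), this yields

$$\mathbb EX\le Cr/k_*=C\Lambda\sigma^{-1/5},\qquad X=\sum_{t<n}\psi(\theta_t).$$

Next take $g''$ to be a bump of width $O(\epsilon r)$ at zero. The expected number of dates within $\epsilon r$ of an edge is then at most $C\epsilon n$, which is below $n/2$ for small $\epsilon$.

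We also have $1-\rho\ge c\operatorname{dist}(\theta,\partial\mathcal S)$, because $(\phi_1/\rho,\phi_2/\rho^2)\in\partial\mathcal S$ when $\rho>0$. Consequently

$$\mathbb EX'\ge c\Lambda^3\sigma^{-1/5},\qquad X'=\sum_{t<n}\min\{1-\rho(\theta_t),r\}\le2\Lambda^3\sigma^{-1/5}.$$

*Step 3: contraction.* Fix $\Lambda$ so large that $\sigma^{1/5}\mathbb E(X-X')\le-1$. Ordering the dates in $X^j$ and using the Markov property gives Khasminskii's (1959) bound $\mathbb EX^j\le j!\,(C\Lambda\sigma^{-1/5})^j$. For $q=\epsilon'\sigma^{1/5}$ with $\epsilon'$ small and fixed, it follows that

$$\mathbb E\exp\Big(q\sum_{t<n}\Gamma(\theta_t)\Big)\le\mathbb Ee^{q(X-X')}\le1-\epsilon'+C\epsilon'^2<1,$$

uniformly in the starting point. Hence $\mathbb E\exp(q\sum_{t<T}\Gamma(\theta_t))$ decays geometrically in $T$.

By (A.8), $\|v_T\|_{\theta_T}^q\exp(-q\sum_{t<T}\Gamma(\theta_t))$ is a supermartingale. The Cauchy–Schwarz inequality gives $\mathbb E\|M_{T,s}\|^{q/2}\le C_\sigma e^{-c_\sigma(T-s)}$. Finally,

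$$x_T=M_{T,0}x_0+\sum_{s=1}^TM_{T,s}e_s,\tag{A.10}$$

and subadditivity of $|\cdot|^{q/2}$ shows that $m^{\rm R}_{q/2}$ is bounded. ∎

### A.6 Proof of Proposition 3(ii)

By Proposition 2, it suffices to fix $q\in[1,2)$ and show that $m^{\rm C}_q$ is bounded for small $\sigma$. The triangle is the set where

$$\ell_1=1-\phi_1-\phi_2,\qquad\ell_2=1+\phi_1-\phi_2,\qquad\ell_3=1+\phi_2$$

are all positive. Put $x_\pm=x_1\pm x_2$ and $d=(\ell_2x_--\ell_1x_+)/2$. The matrix $A(\theta)$ sends $(x_+,x_-)$ to $(x_++d,\,d-x_-)$. Hence the form $H=\ell_1x_+^2+\ell_2x_-^2$, a version of the Schur–Cohn form, satisfies

$$H(\theta,A(\theta)x)=H(\theta,x)-2\ell_3d^2.\tag{A.11}$$

Choose $b>0$ with $q/2+3b<1$. For a large constant $\Lambda$, define

$$\tilde\ell_i=\ell_i+\Lambda\sigma(1-\ell_i\sigma^{-3/4})_+^2,\qquad\tilde H=\tilde\ell_1x_+^2+\tilde\ell_2x_-^2,\qquad V=\tilde H^{q/2}(\tilde\ell_1\tilde\ell_2\tilde\ell_3)^b.$$

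Let $\tilde\ell=\min_i\tilde\ell_i$, which is at least $\Lambda\sigma$. As a function of $\ell_i$, each $\tilde\ell_i$ satisfies $\tilde\ell_i'=1+o(1)$ and $0\le\tilde\ell_i\tilde\ell_i''=o(1)$.

*Step 1: moving the coefficients.* Fix $x\ne0$ and differentiate in $\theta$ along a direction $h$. Let $g_0,\dots,g_3$ be the logarithmic derivatives of $\tilde H,\tilde\ell_1,\tilde\ell_2,\tilde\ell_3$, and let $w_0,\dots,w_3$ be their exponents in $V$. Since $\sum w_j<1$, the Cauchy–Schwarz inequality gives

$$\frac{V''}V=\Big(\sum_jw_jg_j\Big)^2-\sum_jw_jg_j^2+o(1)\sum_{i=1}^3g_i^2\le-c\sum_{i=1}^3g_i^2 .$$

So $V$ is concave on $\mathcal S$. Also $|\nabla V|\le CV/\tilde\ell$.

Let $\mathcal T$ be the tangent plane to $V$ at $\theta$, and put $\theta'=\theta+\sigma\xi$. Since $\mathbb E\mathcal T(\theta')=V(\theta,x)$,

$$\mathbb E[V(\theta',x);\theta'\in\mathcal S]=V(\theta,x)-\mathbb E[\mathcal T-V;\theta'\in\mathcal S]-\mathbb E[\mathcal T;\theta'\notin\mathcal S].$$

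With probability at least $c$, the step stays in $\mathcal S$, has length at most $\sigma$, and changes the $\ell_i$ that attains $\tilde\ell$ by at least $c\sigma$. The first expectation on the right is therefore at least $cV\sigma^2/\tilde\ell^2$, with $c$ independent of $\Lambda$.

Since $\mathcal T(\theta')\ge V(1-C\sigma|\xi|/\tilde\ell)$, the second expectation is at least $-CV(\sigma/\tilde\ell)^4$. Fixing $\Lambda$ large gives

$$\mathbb E[V(\theta',x);\theta'\in\mathcal S]\le(1-c\sigma^2/\tilde\ell^2)\,V(\theta,x).$$

*Step 2: moving the state.* We have $|d|\le C\tilde H^{1/2}$, $|x_+|\le(\tilde H/\tilde\ell_1)^{1/2}$ and $|x_-|\le(\tilde H/\tilde\ell_2)^{1/2}$. By (A.11), applying $A(\theta)$ raises $\tilde H$ by a relative amount of at most

$$C\sigma\sum_{i=1}^2\tilde\ell_i^{-1/2}1_{\{\ell_i<\sigma^{3/4}\}}\le C\sigma^{1/8}\sigma^2/\tilde\ell^2 .$$

With $v_{t+1}=A(\theta_t)v_t$ and $V_t=V(\theta_t,v_t)1_{\{\zeta>t\}}$, the two steps together give

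$$\mathbb E_0[V_{t+1}\mid\text{past}]\le\big(1-c\sigma^2/\tilde\ell(\theta_t)^2\big)V_t.\tag{A.12}$$

*Step 3: comparison with the survival probability.* Fix $\epsilon>0$. If $d$ vanishes at both $x$ and $A(\theta)x$, then $x=0$. By (A.11) and compactness, two frozen steps therefore reduce $H$ by a fixed fraction on $\{\tilde\ell\ge\epsilon\}$. By continuity, the same holds for $V$ when the coefficient step between them is short. Other steps are negligible, since $V$ is comparable to $|x|^q$ within powers of $\sigma$.

On $\{\tilde\ell<\epsilon\}$, use (A.12) instead. For small $\sigma$, we obtain in every state

$$\mathbb E_0[V_{t+2}\mid\text{past}]\le(1-c\sigma^2/\epsilon^2)V_t,$$

with $c$ independent of $\epsilon$. Thus

$$\mathbb E_0[\|M_{T,s}\|^q;\zeta>T]\le C_\sigma e^{-c\sigma^2(T-s)/\epsilon^2}\,\mathbb P_0(\zeta>s).$$

From any point of $\mathcal S$, the walk can jump into a fixed interior ball with probability at least $c_\sigma$. In each further block of $\lceil\sigma^{-2}\rceil$ steps, it stays in $\mathcal S$ and returns to that ball with probability at least $c$. Hence

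$$\mathbb P_0(\zeta>T)\ge c_\sigma e^{-C\sigma^2(T-s)}\,\mathbb P_0(\zeta>s).$$

For small $\epsilon$, the conditional moment $\mathbb E_0[\|M_{T,s}\|^q\mid\zeta>T]$ therefore decays geometrically in $T-s$. Minkowski's inequality applied to (A.10) completes the proof. ∎

### A.7 Proofs of Proposition 4 and the Remarks

*Proposition 4.* The constants in Propositions 1 and 2 are locally uniform in $\Omega$. For each $q$ in the stated range, the moment given the parameters therefore explodes on a nonempty open set of drift covariances. This set has positive probability. So there are $\epsilon>0$ and $T_0$ such that, with positive probability, that moment exceeds $e^{\epsilon T}$ for all $T\ge T_0$. Integrate over the parameters. Under conditioning, apply this argument to $\mathbb E_0[|x_T|^q;\zeta>T]$, which is a lower bound for $m_q^{\rm C}(T)$. ∎

*Remark 1.* Here $M_{T,s}=\prod_{t=s+1}^T\theta_t$ with $|\theta_t|<1$. Under redrawing, each step lands in $(-1/2,1/2)$ with probability at least $c_\sigma$, so $\mathbb E|M_{T,s}|^q$ decays geometrically. Under conditioning, the Gaussian kernel on $(-1,1)$ is a compact symmetric operator with a strictly positive kernel. Weighting it by $|\theta|^q$ strictly lowers its leading eigenvalue, which again gives geometric decay after division by $\mathbb P_0(\zeta>T)$. Now use (A.10). ∎

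*Remark 2.* For $N=1$, the region $\mathcal S$ is open and bounded. The coefficient chain is reversible and ergodic, with invariant density proportional to $Z(\theta)=\mathbb P(\theta+\sigma\xi\in\mathcal S)$. This law converges to the uniform law $\pi$ on $\mathcal S$ as $\sigma\to0$. For fixed $n$, Fatou's lemma gives

$$\limsup_{\sigma\to0}\frac1n\mathbb E\log\|M_{n,0}\|\le\frac1n\int\log\|A(\theta)^n\|\,d\pi .$$

As $n\to\infty$, the upper limit of the right side is at most $\int\log\rho\,d\pi<0$. So the top Lyapunov exponent is negative for small $\sigma$, and $x_t=\sum_{s\le t}M_{t,s}e_s$ is a strictly stationary solution (Brandt, 1986; Bougerol and Picard, 1992). Given the coefficients, its covariance dominates that of the process started from $x_0=0$. For $q\ge C\sigma^{1/5}$, the $q$th moment of the latter is unbounded by Proposition 1 and Fatou's lemma. The stationary $q$th moment is therefore infinite. ∎
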